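\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem*{fact}{Fact}

\begin{document}

\title{Subsampled Power Iteration: a Short Proof of Complete Recovery in the Bipartite Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feldman, Perkins and Vempala that Subsampled Power Iteration recovers the planted partition of the smaller side of an $n_1\times n_2$ bipartite stochastic block model, in linear time, from $O(\sqrt{n_1n_2}\log n_1)$ edges. The algorithm is unchanged, and so is the dependence on every parameter.

The original analysis follows three norms of the iterates through four phases. Ours uses only the Euclidean norm and rests on one observation. A round in which the noise outweighs the signal at even one given vertex tends to shrink the whole unnormalized iterate by a large factor. Since the last iterate is not small, such rounds are a minority for every vertex. The tools are second moments, Markov's inequality, a Chernoff bound for the degrees, and the Littlewood--Offord lemma.
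\end{abstract}

\section{Introduction}

In a planted partitioning problem, a hidden division of the vertices biases the edges of a random graph, and the goal is to find that division from the graph alone. The standard example is the stochastic block model, in which the probability of an edge depends only on whether its endpoints lie in the same part.

Feldman, Perkins and Vempala \cite{FPV} introduced a bipartite version whose sides may have very different sizes $n_1\le n_2$, and they reduced planted constraint satisfaction problems (CSP's) to it. Their algorithm splits the edges into $O(\log n_1)$ random batches. It runs power iteration with a new batch for each multiplication, and then lets the later iterates vote on each vertex. Their main theorem says that the vote is correct at every vertex of the smaller side once there are about $\sqrt{n_1n_2}\log n_1$ edges. This paper gives a simpler proof of that theorem.

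\subsection{Our results and techniques}

The algorithm uses only the signs of its iterates, so we may scale them as we please. With a suitable deterministic scaling, a round becomes the linear map
\[
X\ \longmapsto\ (u\cdot X)\,u+\xi ,
\]
where $u$ is the planted unit vector and each coordinate of the noise $\xi$ has second moment at most $\eps^2\|X\|^2/n_1$, for a small constant $\eps$. Two short arguments then finish the proof.

\begin{itemize}
\item \emph{The overlap $u\cdot X$ settles away from zero.} It hardly moves in the second half of the run. It is also a linear form in the random initial signs, so by the Littlewood--Offord lemma it is unlikely to be tiny.
\item \emph{Wrong votes shrink the iterate.} The noise can overturn the sign at vertex $j$ only if $|u\cdot X|\le\sqrt{n_1}\,|\xi_j|$. In that case the entire next iterate has norm at most $\sqrt{n_1}\,|\xi_j|+\|\xi\|$, a quantity with mean at most $2\eps\|X\|$. Many such rounds would make the last iterate, and hence its overlap, tiny.
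\end{itemize}

We never have to show that a norm is concentrated, that an iterate has no large coordinates, or even that some iterate is strongly correlated with $u$.

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:alg} gives the algorithm and its running time. Section~\ref{sec:spectral} explains why no spectral estimate is needed. The proof of correctness is in Section~\ref{sec:analysis}.

\subsection{Related work}

\subsubsection*{Planted partitioning}

The block model goes back to \cite{HLL}, and spectral algorithms for it to \cite{Boppana,McSherry}. In the bipartite model, Florescu and Perkins \cite{FP} found the threshold for detection and analyzed the Gram matrix with its diagonal deleted. Cai, Li, Chi, Poor and Chen \cite{Cai} obtained complete recovery from that matrix, with $\log(n_1+n_2)$ in place of $\log n_1$. Ndaoud, Sigalla and Tsybakov \cite{NST} followed a spectral step by Lloyd iterations. When $n_2\ge n_1\log n_1$ they need only $O(\sqrt{n_1n_2\log n_1})$ edges, fewer than in the theorem proved here. For extensions see \cite{BT,Braun,Qing}.

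\subsubsection*{Planted $k$-CSP's}

Lopsided instances arise from planted satisfiability, in the general form of \cite{FPVlower}, and from Goldreich's generator \cite{Goldreich}. In the reduction of \cite{FPV}, one side of the graph consists of literals and the other of tuples of literals.

\subsubsection*{Comparison with previous work}

The only earlier proof of Theorem~\ref{thm:block} that we know is the original one. It begins with eight mean and variance estimates, two of which require fourth moments. A joint induction, with a dyadic decomposition of the coordinates, controls the $\ell_1$, $\ell_2$ and $\ell_\infty$ norms of the iterates. Four phases follow, using the Berry--Esseen theorem, runs of lucky doublings, and Azuma's inequality. We keep only a second moment calculation. The induction disappears, and Propositions~\ref{prop:sign} and~\ref{prop:votes} replace the phases.

The later results on complete recovery cited above concern other algorithms, which begin by computing eigenvectors. Their proofs rely on matrix concentration and eigenvector perturbation, and they do not yield Theorem~\ref{thm:block}.

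Several of our ingredients are borrowed. The algorithm, its sparse implementation, and the idea of conditioning on the earlier batches come from \cite{FPV}; related noisy iterations are studied in \cite{KMO,HP}. Jain, Jin, Kakade, Netrapalli and Sidford \cite{Jain} analyzed Oja's algorithm by dropping the normalization, bounding moments of the resulting matrix product, and applying anticoncentration to the initial vector last. Proposition~\ref{prop:sign} follows their plan. Kumar and Sarkar \cite{KS} studied single coordinates of the unnormalized Oja iterate. Proposition~\ref{prop:votes} is an instance of the usual exponential moment method, but we have not seen its main step, charging wrong votes to the norm of the iterate, elsewhere.

\section{Model and results}
\label{sec:main}

\subsubsection*{Bipartite stochastic block model}

\begin{defn}[\cite{FPV}]
Let $V_1,V_2$ be sets of sizes $n_1,n_2$ with partitions $\mathcal P_1=(A_1,B_1)$ and $\mathcal P_2=(A_2,B_2)$, and let $\delta\in[0,2]\setminus\{1\}$. The random graph $B(n_1,n_2,\mathcal P_1,\mathcal P_2,\delta,p)$ contains each pair in $V_1\times V_2$ independently. The probability is $\delta p$ for pairs in $(A_1\times A_2)\cup(B_1\times B_2)$ and $(2-\delta)p$ for all other pairs.
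\end{defn}

As in \cite{FPV}, $\delta$ is fixed, $p$ is known, and $p\to0$ as $n_1\to\infty$. Logarithms are natural.

\begin{thm}
\label{thm:block}
There is an absolute constant $C$ with the following property. If $n_1\le n_2$ and
\[
p\ \ge\ p_0:=\frac{C\log n_1}{(\delta-1)^2\sqrt{n_1n_2}},
\]
then Subsampled Power Iteration, run on $B(n_1,n_2,\mathcal P_1,\mathcal P_2,\delta,p)$, returns exactly $\mathcal P_1$ with probability $1-O(n_1^{-1/10}\log n_1)$. Its expected running time is $O\big(\sqrt{n_1n_2}\,\log n_1/(\delta-1)^2\big)$.
\end{thm}

This is Theorem~1 of \cite{FPV}, with an explicit rate in place of $1-o(1)$. The time bound is the order of the number of edges at density $p_0$, so it presumes that a much denser input is first thinned to that density. We prove correctness with or without thinning. The proof puts no upper bound on $n_2$ and does not need balanced partitions. It gives $C=2^{28}$, which we have not tried to optimize.

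\subsubsection*{Planted $k$-CSP's}

Theorems~2 and~3 of \cite{FPV}, on planted satisfiability and Goldreich's generator, are derived there by reduction to the block model. The reduction does not depend on how Theorem~\ref{thm:block} is proved, and we do not repeat it.

\section{The algorithm}
\label{sec:alg}

Let $T$ be $10\log n_1$ rounded up to a multiple of $4$, and let $q=p/T$. We use only that $10\log n_1\le T\le16\log n_1$, so a binary logarithm would serve equally well here.

\begin{center}
\fbox{\parbox{0.95\textwidth}{
\textbf{Algorithm: Subsampled Power Iteration \cite{FPV}.}
\begin{enumerate}
\item Send each edge to one of the graphs $G_1,\dots,G_T$, independently and uniformly. Let $M_t$ be the $n_1\times n_2$ matrix equal to $1-q$ at the edges of $G_t$ and to $-q$ elsewhere.
\item Draw $X^0$ uniformly from $\{\pm1\}^{n_1}$ and put $x^0=X^0/\sqrt{n_1}$.
\item In round $i=1,\dots,T/2$, compute
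\[
y^i=\frac{M_{2i-1}^\top x^{i-1}}{\|M_{2i-1}^\top x^{i-1}\|},\qquad
x^i=\frac{M_{2i}\,y^i}{\|M_{2i}\,y^i\|}.
\]
\item Split the vertices $j\in V_1$ according to the sign of $\sum_{i=T/4}^{T/2}\sgn(x^i_j)$.
\end{enumerate}
}}
\end{center}

The voting range is the one given in words in Step~4 of \cite{FPV}. The sum displayed there has its limits doubled, although only $T/2$ iterates exist.

The analysis has four steps.
\begin{itemize}
\item Lemma~\ref{lem:bias} bounds the bias caused by the batches being disjoint.
\item Lemma~\ref{lem:round} bounds the second moments of the noise in one round.
\item Proposition~\ref{prop:sign} shows that the overlap settles away from zero.
\item Proposition~\ref{prop:votes} shows that each vertex then receives few wrong votes.
\end{itemize}

\subsubsection*{Running time}

We recall the implementation from \cite{FPV}, counting arithmetic operations at unit cost. The vector $M_t^\top x$ equals $-q\sum_jx_j$ at every vertex of $V_2$ that is isolated in $G_t$. Store this value once and keep the other coordinates in a hash table. Any coordinate can then be looked up in expected constant time. One pass over the table gives the norm and the sum of all coordinates. For a vector $y$ stored in this way,
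\[
(M_{t+1}y)_j=\sum_{l:\,(j,l)\in G_{t+1}}y_l-q\sum_l y_l .
\]
So a round takes expected time linear in $n_1$ plus the number of edges in its two batches. The total is $O(n_1T+pn_1n_2)=O(pn_1n_2)$, which is the claimed bound when $p=O(p_0)$.

For larger $p$, keep each edge with probability $p_0/p$. This gives the same model at density $p_0$. By making geometrically distributed jumps through the array of edges, we read only the edges that are kept.

\section{Comparison with spectral approach}
\label{sec:spectral}

This section is motivation only. Scale $M_t$ so that its mean has norm $1$. At density $p_0$ its entries then have variance of order $\sigma^2\approx 1/(C\sqrt{n_1n_2})$. Multiplying a unit vector by the transpose creates noise of squared length about $n_2\sigma^2$. When $n_2\gg n_1$ this swamps the signal, which is the spectral barrier described in \cite{FPV}.

The next matrix, however, is fresh. Its noise part multiplies squared lengths by only about $n_1\sigma^2$ on average, whatever its spectral norm. Over a full round the factor is $n_1n_2\sigma^4\approx C^{-2}$. We therefore treat the two multiplications of a round together, and need only the expected squared length of the intermediate vector.

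\section{Analysis of the subsampled power iteration algorithm}
\label{sec:analysis}

Write $n=n_1$ and $\theta=\delta-1$. We assume throughout that $n$ is large; in particular $p\le1/4$. Let $u$ be the unit vector equal to $1/\sqrt{n}$ on $A_1$ and $-1/\sqrt{n}$ on $B_1$, and define the unit vector $v$ on $V_2$ likewise. Set
\[
\lambda=\theta q\sqrt{nn_2},\qquad
\sigma^2=\frac{4q}{\lambda^2}=\frac{4T}{\theta^2p\,nn_2},\qquad
\rho=\frac{80p}{\theta^2}=o(1).
\]
With $C=2^{28}$, the hypothesis $p\ge p_0$ gives
\begin{equation}
\label{eq:sigma}
n\sigma^2\le\sqrt{nn_2}\,\sigma^2\le 64/C=2^{-22}.
\end{equation}

The pair $(j,l)$ lies in $G_t$ with probability $q_{jl}=q+\lambda u_jv_l\le2q$. Hence
\[
M_t=\lambda\,(uv^\top+N_t),\qquad\text{where}\qquad
(N_t)_{jl}=\frac{\mathbf 1[(j,l)\in G_t]-q_{jl}}{\lambda}.
\]
Let $\F_t$ be generated by $X^0,G_1,\dots,G_t$, and let $D_t=\E[N_t\mid\F_{t-1}]$. This bias depends only on $G_1,\dots,G_{t-1}$, and it would vanish if the batches were independent. We write $e_j$ for the $j$th standard basis vector.

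\begin{lem}
\label{lem:bias}
Given $\F_{t-1}$, the entries of $N_t$ are independent with variance at most $\sigma^2$. With probability $1-O(Tn^{-0.2})$, every $t\le T$ satisfies
\begin{equation}
\label{eq:bias}
\max_j\|D_t^\top e_j\|^2\le\rho/n,\qquad
\|D_t^\top u\|^2\le\rho n^{-0.8},\qquad
\|D_tv\|^2\le\rho n^{-0.8}.
\end{equation}
\end{lem}

\begin{proof}
Fix $t$. Let $I_{jl}$ indicate that $(j,l)$ lies in an earlier batch, and let $s_{jl}=\E I_{jl}=(t-1)q_{jl}\le2p$. Different pairs are placed independently. So, given $\F_{t-1}$, they enter $G_t$ independently, with probabilities $(1-I_{jl})q_{jl}/(1-s_{jl})\le4q$. This proves the first claim, and shows that
\[
(D_t)_{jl}=c_{jl}\,(s_{jl}-I_{jl}),\qquad
c_{jl}=\frac{q_{jl}}{\lambda(1-s_{jl})},\qquad
c_{jl}^2\le\frac{16q^2}{\lambda^2}=\frac{\rho}{5p\,nn_2}.
\]
Thus the entries of $D_t$ are independent and centered, with variance at most $\rho/(nn_2)$. It follows that $\E\|D_t^\top u\|^2\le\rho/n$ and $\E\|D_tv\|^2\le\rho/n_2\le\rho/n$. Markov's inequality and a union bound over $t$ give the last two bounds in \eqref{eq:bias}.

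The degree of $j\in V_1$ in the input graph is dominated by $\mathrm{Bin}(n_2,2p)$. By the Chernoff bound it exceeds $4pn_2$ with probability at most $e^{-2pn_2/3}\le n^{-2}$, because $pn_2\ge C\log n$. If no degree does so, then $\sum_l(s_{jl}-I_{jl})^2\le4p^2n_2+4pn_2\le5pn_2$ for all $j$ and $t$. This gives the first bound.
\end{proof}

From now on, \emph{whenever \eqref{eq:bias} fails for some $t$, we replace that $N_t$, and so $D_t$, by zero.} With probability $1-O(Tn^{-0.2})$ nothing is replaced. The decision depends only on $G_1,\dots,G_{t-1}$. So the first claim of Lemma~\ref{lem:bias} remains true, and \eqref{eq:bias} now always holds. In particular, for $\F_{t-1}$-measurable vectors $a$ and $b$,
\begin{equation}
\label{eq:form}
\E\big[(a\cdot N_tb)^2\mid\F_{t-1}\big]\le(a\cdot D_tb)^2+\sigma^2\|a\|^2\|b\|^2 .
\end{equation}

Put $S_i=(uv^\top+N_{2i})(uv^\top+N_{2i-1})^\top$. Define the unnormalized iterate $X^i$, its overlap $U_i$ and its noise $\xi^i$ by
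\begin{equation}
\label{eq:iter}
X^i=S_iX^{i-1}=U_{i-1}\,u+\xi^i,\qquad U_i=u\cdot X^i .
\end{equation}
Besides the random start of the algorithm, we will use the start $X^0=u$ as a tool. The next lemma holds for both.

\begin{lem}
\label{lem:round}
Let $\eps=2^{-9}$ and $\gamma=n^{-0.4}$. Conditionally on $\F_{2i-2}$, for every $j\in V_1$,
\[
\E(\xi^i_j)^2\le\frac{\eps^2}{n}\|X^{i-1}\|^2,\qquad
\E\|\xi^i\|^2\le\eps^2\|X^{i-1}\|^2,\qquad
\E(u\cdot\xi^i)^2\le\gamma^2\|X^{i-1}\|^2 .
\]
\end{lem}

\begin{proof}
Write $x=X^{i-1}$, $N=N_{2i-1}$ and $N'=N_{2i}$. By homogeneity we may take $\|x\|=1$. The intermediate vector is $y=(u\cdot x)v+N^\top x$, and $X^i=(v\cdot y)u+N'y$. Therefore
\[
\xi^i=(x\cdot Nv)\,u+N'y .
\]
By \eqref{eq:bias}, $D_{2i-1}$ has Frobenius norm at most $\sqrt\rho$, so the mean of $y$ has length at most $1+\sqrt\rho\le\sqrt2$. Each coordinate of $y$ has variance at most $\sigma^2$. Hence $\E\|y\|^2\le2+n_2\sigma^2$.

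Let $\beta=(\rho+n\sigma^2)(2+n_2\sigma^2)$. Apply \eqref{eq:form} to $N$, and to $N'$ after conditioning on $\F_{2i-1}$, which determines $y$. Bounding the bias terms by Cauchy--Schwarz and \eqref{eq:bias}, we get
\begin{align*}
\E(x\cdot Nv)^2&\le\rho n^{-0.8}+\sigma^2\le\beta\gamma^2,\\
\E(e_j\cdot N'y)^2&\le(\rho/n+\sigma^2)\,\E\|y\|^2\le\beta/n,\\
\E(u\cdot N'y)^2&\le(\rho n^{-0.8}+\sigma^2)\,\E\|y\|^2\le\beta\gamma^2 .
\end{align*}
Since $u_j^2=1/n$, these give $\E(\xi^i_j)^2\le4\beta/n$ and $\E(u\cdot\xi^i)^2\le4\beta\gamma^2$. Finally, by \eqref{eq:sigma},
\[
\beta=2\rho+\frac{320\,T}{\theta^4n}+2n\sigma^2+nn_2\sigma^4
\le o(1)+2^{-21}+2^{-44}\le\frac{\eps^2}{4}.
\]
This proves the first and third bounds. The second is the sum of the first over $j$.
\end{proof}

The rest of the proof uses nothing about the graphs except Lemma~\ref{lem:round} and their independence from $X^0$. We need the Littlewood--Offord lemma in the following classical form.

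\begin{fact}[Erd\H{o}s \cite{Erdos}]
Let $w_1,\dots,w_m$ be reals of absolute value at least $h>0$. With independent uniform signs, $\pm w_1\pm\dots\pm w_m$ lies in any given open interval of length $2h$ with probability at most $2^{-m}\binom{m}{\lfloor m/2\rfloor}\le m^{-1/2}$.
\end{fact}

\begin{prop}
\label{prop:sign}
Let $X^0$ be uniform in $\{\pm1\}^n$ and let $k=T/4-1$. With probability $1-O(Tn^{-0.1})$, the overlaps $U_k,\dots,U_{T/2}$ have a common sign and absolute value at least $n^{-0.2}$.
\end{prop}

\begin{proof}
For either start, let $a_i=(\E U_i^2)^{1/2}$ and $b_i=(\E\|X^i\|^2)^{1/2}$. By \eqref{eq:iter}, $U_i-U_{i-1}=u\cdot\xi^i$. Lemma~\ref{lem:round} and the triangle inequality in $L^2$ give
\[
\E|U_i-U_{i-1}|\le\gamma b_{i-1},\qquad
a_i\le a_{i-1}+\gamma b_{i-1},\qquad
b_i\le a_{i-1}+\tfrac12b_{i-1}.
\]
So $a_i+2\gamma b_i$ grows by a factor of at most $1+2\gamma$ per round, and $(1+2\gamma)^{T/2}\le2$. Writing $c=a_0+2\gamma b_0$, we obtain for all $i\le T/2$
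\begin{equation}
\label{eq:moments}
a_i\le2c,\qquad b_i\le4c+2^{-i}b_0 .
\end{equation}
Note also that $U_k=w\cdot X^0$, where $w=(S_k\cdots S_1)^\top u$ depends only on the graphs.

First take $X^0=u$. Then $U_0=1$, $U_k=w\cdot u$, and $b_i=O(1)$ by \eqref{eq:moments}. Summing the increments gives $\E|w\cdot u-1|=O(T\gamma)$, so
\begin{equation}
\label{eq:wu}
\Pr[w\cdot u<1/2]=O(Tn^{-0.4}).
\end{equation}

Now take $X^0$ uniform. Then $a_0=1$, $b_0=\sqrt n$ and $c=1+2n^{0.1}$. Moreover $2^{-k}b_0\le1$ and $a_k^2=\E\|w\|^2$. So \eqref{eq:moments} gives
\begin{equation}
\label{eq:drift}
\E\|w\|=O(n^{0.1}),\qquad
\E\sum_{i=k+1}^{T/2}|U_i-U_{i-1}|=O(Tn^{-0.3}).
\end{equation}

Fix graphs for which $w\cdot u\ge1/2$, and let $m$ be the number of coordinates with $|w_j|\ge h:=1/(4\sqrt n)$. By Cauchy--Schwarz,
\[
\frac12\le\frac1{\sqrt n}\sum_j|w_j|\le\frac14+\sqrt{\frac mn}\,\|w\|,
\qquad\text{so}\qquad m^{-1/2}\le\frac{4\|w\|}{\sqrt n}.
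\]
Cover $[-2n^{-0.2},2n^{-0.2}]$ by $O(n^{0.3})$ open intervals of length $2h$. Condition on the signs of $X^0$ outside these $m$ coordinates, and apply the Fact to each interval. This shows that $|w\cdot X^0|\le2n^{-0.2}$ with probability $O(n^{-0.2}\|w\|)$. Averaging over the graphs with \eqref{eq:wu} and \eqref{eq:drift}, we get
\[
\Pr\big[\,|U_k|\le2n^{-0.2}\,\big]=O(n^{-0.1}).
\]
By \eqref{eq:drift} and Markov's inequality, all later overlaps lie within $n^{-0.2}$ of $U_k$, except with probability $O(Tn^{-0.1})$.
\end{proof}

Call round $i$ \emph{bad for $j$} if $\sqrt n\,|\xi^i_j|\ge|U_{i-1}|$. In any other round, \eqref{eq:iter} shows that $X^i_j$ has the sign of $U_{i-1}u_j$.

\begin{prop}
\label{prop:votes}
Let $X^0$ be uniform in $\{\pm1\}^n$, fix $j\in V_1$, and let $R_i$ be the number of rounds among $1,\dots,i$ that are bad for $j$. Then
\[
\Pr\big[\,R_{T/2}\ge T/8\ \text{ and }\ \|X^{T/2}\|\ge n^{-1/2}\,\big]\le n^{-2}.
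\]
\end{prop}

\begin{proof}
Let $\eta_i=\sqrt n\,|\xi^i_j|+\|\xi^i\|$. By \eqref{eq:iter}, $\|X^i\|\le|U_{i-1}|+\|\xi^i\|$. This is at most $\eta_i$ in a bad round, and at most $\|X^{i-1}\|+\eta_i$ in any round. In both cases,
\[
256^{\,R_i-R_{i-1}}\,\|X^i\|\le\|X^{i-1}\|+256\,\eta_i .
\]
By Lemma~\ref{lem:round}, $\E[\eta_i\mid\F_{2i-2}]\le2\eps\|X^{i-1}\|=\|X^{i-1}\|/256$. So the potential $\Phi_i=256^{R_i}\|X^i\|$ satisfies $\E[\Phi_i\mid\F_{2i-2}]\le2\Phi_{i-1}$, and therefore $\E\Phi_{T/2}\le2^{T/2}\sqrt n$. On the event in question, $\Phi_{T/2}\ge2^Tn^{-1/2}$. By Markov's inequality this has probability at most $n2^{-T/2}\le n^{1-5\log2}\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
With probability $1-O(Tn^{-0.1})$, no $N_t$ was replaced, the conclusion of Proposition~\ref{prop:sign} holds with some common sign $s$, and the event of Proposition~\ref{prop:votes} occurs for no $j$. Assume all three.

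Then $\|X^{T/2}\|\ge|U_{T/2}|\ge n^{-0.2}$, so every vertex has fewer than $T/8$ bad rounds. Since $S_i=\lambda^{-2}M_{2i}M_{2i-1}^\top$ and $X^{T/2}\ne0$, the algorithm never divides by zero, and each $x^i$ is a positive multiple of $X^i$. Hence $\sgn(x^i_j)=s\cdot\sgn(u_j)$ in every round $i\in\{T/4,\dots,T/2\}$ that is not bad for $j$. These rounds are a strict majority of the $T/4+1$ votes, so the algorithm returns $\mathcal P_1$. The running time was bounded in Section~\ref{sec:alg}.
\end{proof}

\end{document}
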